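\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors={blue}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{observation}{Observation}

\begin{document}

\title{Geometric triangulations without slivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the geometric triangulation conjecture. Suppose that an orientable cusped hyperbolic 3-manifold has volume $V$ and lies within distance $D$ of an embedded neighborhood of its cusps. Then it has a geometric ideal triangulation in which at most $C\theta^\alpha V$ tetrahedra have a dihedral angle below $\theta$, where $C$ and $\alpha$ depend only on $D$. In particular, all angles are bounded below by a negative power of $V$. The same construction gives positive spun triangulations of closed manifolds, with the cusps replaced by tubes of radius about $\log V$. Ge has shown that geometric triangulations exist by subdividing exactly degenerate cells. We show how to remove the nearly degenerate ones.
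\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal triangulation of a cusped hyperbolic 3-manifold is \emph{geometric} if the complete metric makes each of its tetrahedra a hyperbolic ideal tetrahedron of positive volume. For many years such triangulations were found one family at a time. Gu\'eritaud and Futer treated punctured torus bundles and 2-bridge links \cite{GF}, Gu\'eritaud and Schleimer treated long Dehn fillings of generic manifolds \cite{GS}, and Ham and Purcell treated highly twisted links \cite{HP}. Nimershiem used the Casson--Rivin program to add a family of closed 3-braids, which includes the $(-2,3,n)$-pretzel links with $n\ge7$ \cite{Nim}. Luo, Schleimer, and Tillmann obtained geometric triangulations in finite covers \cite{LST}. Recently Ge proved that every cusped hyperbolic 3-manifold has one \cite{Ge}.

Applications ask for more than existence. To fill a cusp one deforms the shapes of the tetrahedra \cite{Thurston,NZ}, and to certify a hyperbolic structure one encloses them in intervals \cite{HIKMOT}. Both methods need the tetrahedra to stay away from flatness. Ge's triangulation subdivides the Epstein--Penner decomposition \cite{EP}, so it retains every canonical tetrahedron, however nearly flat. For closed manifolds, even existence can fail: Futer, Purcell, and Schleimer have found simple closed geodesics about which no triangulation with positive tetrahedra can be spun \cite{FPS}. In this paper we construct triangulations with controlled shapes, in both settings.

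All manifolds below are connected, orientable, complete, and of finite volume. A cusped hyperbolic 3-manifold has \emph{depth at most $D$} if it has disjoint embedded horocusps, one for each cusp, such that every point is within distance $D$ of their union. Every cusped manifold has finite depth, and a bound on depth passes to finite covers.

\begin{thm}\label{thm:cusped}
For each $D\ge1$ there are constants $C,\alpha>0$ with the following property. Every cusped hyperbolic 3-manifold of depth at most $D$ and volume $V$ has a geometric ideal triangulation such that
\begin{enumerate}
\item there are at most $CV$ tetrahedra, and
\item for every $\theta>0$, at most $C\theta^\alpha V$ of them have a dihedral angle less than $\theta$.
\end{enumerate}
In particular, every dihedral angle is at least $(CV)^{-1/\alpha}$.
\end{thm}

Thus the number of thin tetrahedra per unit volume is bounded independently of the manifold, and the thinnest one is only polynomially thin.

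Now let $M$ be closed or cusped, and let $L$ be a union of disjoint oriented simple closed geodesics in $M$. A \emph{positive spun triangulation} about $L$ is a finite ideal triangulation of $M-L$ by hyperbolic ideal tetrahedra of positive volume that induces the metric of $M$. We also require every vertex of a lifted tetrahedron to be a parabolic point or the forward endpoint of a lift of $L$. A \emph{collar system of radius $R$ and depth $D$} is a union $N$ of disjoint embedded horocusps, one for each cusp, and tubes of radius at least $R$, one about each component of $L$, such that every point of $M$ is within distance $D$ of $N$.

\begin{thm}\label{thm:spun}
For each $D\ge1$ there are constants $C,\alpha>0$ with the following property. Suppose $M$ has volume $V$ and $(M,L)$ has a collar system of radius $R\ge C\log(2+V)$ and depth $D$. Then $M$ has a positive spun triangulation about $L$ that satisfies \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:cusped}.
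\end{thm}

Theorem~\ref{thm:cusped} is the case $L=\emptyset$, in which there is no condition on $R$. For closed manifolds we obtain the following criterion. Fix a number $\epsilon>0$ smaller than the Margulis constant.

\begin{cor}\label{cor:short}
For each $D\ge1$ there is a constant $C$ with the following property. Let $M$ be closed and of volume $V$, and suppose that each component of $L$ has length at most $(2+V)^{-C}$. If every point of $M$ is within distance $D$ of one of the $\epsilon$-Margulis tubes about $L$, then $M$ has a positive spun triangulation about $L$.
\end{cor}

Ge's theorem gives positive spun triangulations for sufficiently long fillings of one fixed manifold, by continuity, but it does not say how long they must be. We know of no earlier polynomial bound, either for this threshold or for the angles.

When finite vertices are allowed, nearly flat tetrahedra, or \emph{slivers}, are removed by moving the vertices, as in Breslin's thick triangulations \cite{Breslin}, or by changing their weights, as in the sliver exudation of Cheng, Dey, Edelsbrunner, Facello, and Teng \cite{Sliver}. An ideal vertex cannot be moved, and a one-cusped manifold has no relative weights to change. We therefore let the weight of a cusp vary from place to place. A varying weight can turn a nearly flat tetrahedron inside out, and preventing this imposes linear conditions on the variation.

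That these conditions have enough solutions is an approximate version of Ge's dimension count \cite[Section~3]{Ge}, to which we owe the central idea. We choose a solution at an extreme point, in the manner of Beck and Fiala \cite{BF}, and it removes a definite proportion of all near-degeneracies. After about $\log V$ repetitions at decreasing scales, none are left. The proof does not assume Ge's theorem.

We have not been able to remove the dependence on $D$. The results also do not decide the conjecture that every cusped manifold has infinitely many geometric triangulations \cite{FHH}, or the conjecture of \cite{FPS} that the closed manifold Vol3 has no positive spun triangulation.

\subsection*{Organization}
Section~\ref{sec:sites} describes the distance functions of cusps and tubes. In Section~\ref{sec:weights} we perturb these functions and show that they remain linear in the sense that we need. The dimension count is in Section~\ref{sec:count}. In Section~\ref{sec:dual} we show that the dual of the perturbed Voronoi diagram is a geometric triangulation, which proves the theorems. Section~\ref{sec:extending} discusses the hypotheses.

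\section{Sites and charts}\label{sec:sites}

Fix $M=\Hy/\Gamma$, a possibly empty link $L$, and a collar system $N$ of radius $R$ and depth $D$. Put $\delta=e^{-R}$, or $\delta=0$ if $L$ is empty. The letters $B$, $C$, $r$ and the constants implied by $O(\cdot)$ depend only on $D$, and $C$ may change from line to line. We assume that $R$ is large in terms of $D$.

\subsection{Sites}

Give $\R^4$ a form $\ip{\cdot}{\cdot}$ of signature $(+,-,-,-)$. Let $\mathcal C$ be the open future cone and let $\Hy=\{x\in\mathcal C:\ip xx=1\}$. We write $y\in\mathcal C$ as $|y|\,\pi(y)$ with $\pi(y)\in\Hy$. An orthonormal frame whose first vector is $x\in\Hy$ determines a Euclidean norm on $\R^4$. Moving $x$ a distance $T$ changes this norm by a factor of at most $e^T$.

A \emph{site} is a component of the preimage of $N$ in $\Hy$. Each site $v$ has an ideal point $p(v)$, namely the center of the horoball or the forward endpoint of the axis of the tube. It also has a function $f_v$ on $\mathcal C$, homogeneous of degree one, with $v=\{x\in\Hy:f_v(x)\le1\}$. For a horoball, $f_v(y)=\ip ya$ for a suitable null vector $a$. For a tube of radius $R_v$, let $a,b$ be null vectors at the forward and backward ends of its axis with $\ip ab=2$, and put
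\[
f_v(y)=\frac{\sqrt{\ip ya\ip yb}}{\cosh R_v}.
\]
At a point of $\Hy$ at distance $d$ from the axis, this equals $\cosh d/\cosh R_v$.

\begin{observation}\label{obs:ray}
Suppose $x$ is within distance $T$ of a site $v$. Then $v$ contains the unit ball about every point at distance at least $T+2$ from $x$ along the ray to $p(v)$.
\end{observation}

This is clear for a horoball. For a tube it holds because the hyperbolic sine of the distance to the axis is multiplied by $e^{-t}$ when we travel a distance $t$ along the ray.

\begin{defn}
A site $v$ is \emph{near} $y\in\mathcal C$ if $f_v(y)\le3/2$. The point $y$ is \emph{crowded} if at least two sites are near it and $f_w(y)\ge1/2$ for every site $w$.
\end{defn}

\begin{lem}\label{lem:sites}
Let $y$ be crowded and let $x=\pi(y)$.
\begin{enumerate}
\item We have $e^{-D}/2\le|y|\le3/2$. The point $x$ is within distance $D+2$ of every near site, and it lies at depth at most $2$ in any site containing it.
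\item At most $B$ sites are near $y$. Seen from $x$, their ideal points are pairwise at least $r$ apart on the unit sphere.
\item If $y'$ is crowded and has two near sites in common with $y$, then $\pi(y')$ is within distance $2D+10$ of $x$.
\item Consider the sets of three or more sites that are all near a common crowded point. The group $\Gamma$ acts freely on these sets, with at most $CV$ orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Some site is within distance $D$ of $x$, and its function is at most $e^D$ at $x$. Thus $|y|\ge e^{-D}/2$. One of the near sites does not contain $x$, so $|y|\le3/2$. It follows that $f_w(x)\ge1/3$ for all $w$ and $f_v(x)\le3e^D$ for near $v$. The formulas for $f_v$ now give (1).

By Observation~\ref{obs:ray}, the points at distance $D+4$ along the rays from $x$ to the near sites are the centers of disjoint unit balls. This gives (2). The same argument bounds, in terms of $T$, the number of sites within distance $T$ of any point.

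For (3), let $v$ be a common near site and let $m$ be the midpoint of $x$ and $\pi(y')$. By thinness of triangles, $m$ is at distance less than $1$ from the ray to $p(v)$ that starts at one of these two points. If the two points were more than $2D+10$ apart, Observation~\ref{obs:ray} would put $m$ in $v$. But $m$ cannot lie in two sites.

An element of $\Gamma$ preserving a set as in (4) has a power that fixes three ideal points. Since $\Gamma$ is torsion-free, the element is trivial. Next let $B'$ bound the number of sites within distance $D+3$ of a point. Suppose that three sites are near $y$ and that $\gamma\in\Gamma$ moves $x$ by less than $1/B'$. For each of the three sites $v$, all of $v,\gamma v,\dots,\gamma^{B'}v$ are within distance $D+3$ of $x$, so a power of $\gamma$ fixes $v$. Again $\gamma$ is trivial. Hence $x$ projects to the $(1/B')$-thick part of $M$, which is covered by at most $CV$ unit balls. Each ball accounts for boundedly many sets, and (4) follows.
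\end{proof}

\subsection{Charts}

The \emph{chart} at a crowded point $y_0$ is the convex hull $U\subset\mathcal C$ of the crowded points that have two near sites in common with $y_0$. The \emph{sites of the chart} are those near one of these crowded points. Within the chart, $\|\cdot\|$ denotes the Euclidean norm determined by $\pi(y_0)$.

By Lemma~\ref{lem:sites}, $U$ is compact and has diameter at most $C$. It has at most $C$ sites, and the norms determined by its points are comparable to $\|\cdot\|$.

\begin{lem}\label{lem:chart}
To each site $v$ of a chart $U$ one can assign a null vector in the direction of $p(v)$, also written $v$, with the following properties.
\begin{enumerate}
\item We have $1/C\le\|v\|\le C$, and $f_v-\ip{\cdot}{v}$ has $C^1$ norm at most $C\delta$ on $U$.
\item If three sites $t$ are near a common crowded point of $U$, then
\[
\|u\|\le C\max_{v\in t}|\ip uv|
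\]
for each $u$ in the Euclidean orthogonal complement of the line on which all three functionals $\ip{\cdot}{v}$ vanish.
\item If four sites $Q$ are near $y_0$, then the ideal tetrahedron spanned by their ideal points has all dihedral angles at least $|\det Q|/C$. Here $\det Q$ is the determinant of the four vectors.
\end{enumerate}
\end{lem}

\begin{proof}
For a horoball use the vector $a$ that defines $f_v$. For a tube, rescale $a$ and $b$ reciprocally so that they have the same product with $\pi(y_0)$. This product is the hyperbolic cosine of the distance to the axis, so it is comparable to $\cosh R_v$. The null vectors $a/\cosh R_v$ and $b/\cosh R_v$ have the same time component, and their difference has norm $2/\cosh R_v\le4\delta$. Taking $v=a/\cosh R_v$ proves (1).

In the frame at a crowded point, the vectors of the near sites have the form $c_v(1,p_v)$. Here $1/C\le c_v\le C$, and the $p_v$ are $r$-separated points of the unit sphere. Any three such points span a triangle of area at least $r^3/4$, which gives (2).

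For (3), project stereographically from one of the four points. The other three go to a triangle of diameter at most $C$ and area at least $|\det Q|/C$. Its angles are the dihedral angles.
\end{proof}

We make these assignments equivariantly. By (1), the vectors assigned to one site in two overlapping charts differ by $O(\delta)$.

\section{Perturbing the weights}\label{sec:weights}

Let $K$ be a large constant, to be fixed in terms of $D$. Until Section~\ref{sec:dual}, the constants $C$ do not depend on $K$. Assume $\delta\le1/K$, and set
\[
\tau_j=\tfrac1{10}K^{-2j},\qquad s_j=\tau_j/K\qquad(j\ge0),
\]
so that $\tau_{j+1}=s_j/K$. We will construct smooth equivariant families of functions on $\mathcal C$,
\[
g_v^0=f_v-1,\qquad g_v^{j+1}=g_v^j-\eta_v^j,\qquad |\eta_v^j|\le s_j.
\]
In particular,
\begin{equation}\label{eq:drift}
|g_v^k-g_v^j|\le2s_j\qquad\text{for }k\ge j.
\end{equation}

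\subsection{Ties and heights}

For a finite set $A$ of sites, put
\[
\sigma_A^j(y)=\max\Bigl(\max_{v\in A}|g_v^j(y)|,\ \max_w\bigl(-g_w^j(y)\bigr)\Bigr),
\]
where $w$ runs over all sites. If $|A|\ge2$ and $\sigma^j_A(y)\le1/5$, then $y$ is crowded and every site of $A$ is near $y$. These conclusions persist in a neighborhood of $y$.

\begin{defn}
The \emph{defect} of $A$ at stage $j$ is the infimum of $\sigma_A^j$ over $\mathcal C$. A set of at least four sites is \emph{tied} at stage $j$ if its defect is at most $\tau_j$. We write $n_j$ for the number of $\Gamma$-orbits of tied sets with at least five sites.
\end{defn}

By Lemma~\ref{lem:sites}, the infimum is attained for a tied set, every tied set has at most $B$ sites, and $n_0\le CV$. If $\delta=0$, the sets of defect zero at stage $0$ are the sets of vertices lying in a common Epstein--Penner cell. Our goal is to reach a stage with $n_j=0$.

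Suppose that $S$ and $S'$ are distinct maximal tied sets and that $F=S\cap S'$ has at least four sites. Choose a triple $t\subset F$ and a chart based at a point where $\sigma_F^j\le\tau_j$. Let $Z_{S,S'}$ be the three-dimensional complement associated to $t$ in Lemma~\ref{lem:chart}(2). An element of $\Gamma$ that preserves $\{S,S'\}$ preserves $F$ and is therefore trivial. So these choices can be made equivariantly.

\begin{defn}\label{def:heights}
A \emph{height system} at stage $j$ is an equivariant choice of functions $h_S\colon S\to[-s_j,s_j]$, one for each maximal tied set $S$, such that
\begin{equation}\label{eq:compatible}
h_S(v)-h_{S'}(v)=\ip\zeta v\quad\text{for all }v\in S\cap S',\text{ with some }\zeta\in Z_{S,S'},
\end{equation}
whenever $S\ne S'$ and $|S\cap S'|\ge4$.
\end{defn}

Condition \eqref{eq:compatible} amounts to $|S\cap S'|-3$ homogeneous linear equations in the heights. When it holds, $\|\zeta\|\le Cs_j$.

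We turn a height system into a perturbation as follows. Fix a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. For each finite set $A$ of at least four sites, put
\[
\rho_A^j=\prod_{v\in A}\chi(g_v^j/\tau_j)\ \prod_{v\notin A}\bigl(1-\chi(g_v^j/\tau_j)\bigr)\ \prod_v\chi(-g_v^j/\tau_j).
\]
Locally only finitely many factors differ from $1$. We have $\sum_A\rho_A^j\le1$, and $\sigma_A^j\le\tau_j$ on the support of $\rho_A^j$. Thus only tied sets have $\rho_A^j\not\equiv0$.

For each tied set $A$ choose, equivariantly, a maximal tied set $\hat A\supset A$. Define
\[
\eta_v^j=\sum_{A\ni v}\rho_A^j\,h_{\hat A}(v).
\]
Then $|\eta_v^j|\le s_j$, as required.

\begin{observation}\label{obs:partition}
If $|A|\ge4$ and $\sigma_A^j(y)\le\tau_j/2$, then $\rho_{A'}^j(y)=0$ unless $A'\supset A$, and $\sum_{A'\supset A}\rho_{A'}^j(y)=1$. If $A$ is also maximal, then $\eta_v^j(y)=h_A(v)$ for all $v\in A$.
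\end{observation}

\subsection{The perturbed functions are nearly linear}

For the rest of this section, suppose that height systems have been chosen at stages $0,\dots,j-1$. We drop the superscript from $g^j$ and $\sigma^j$. The first lemma shows that the derivatives of the perturbations do not accumulate.

\begin{lem}\label{lem:derivative}
At every $y\in\mathcal C$, in the norm determined by $\pi(y)$,
\[
\sum_{i<j}s_i\sum_A\|d\rho_A^i(y)\|\le C/K.
\]
Consequently, $\|dg_v-\ip{\cdot}{v}\|\le C/K$ on any chart, for each site $v$ of the chart.
\end{lem}

\begin{proof}
If $d\rho_A^i(y)\ne0$, then $y$ is crowded and some near site $v$ satisfies $\tau_i/2\le|g_v^i(y)|\le\tau_i$. By \eqref{eq:drift}, $|g_v(y)|\in[\tau_i/4,2\tau_i]$. These intervals are disjoint for different $i$. Hence at most $B$ values of $i$ contribute at $y$.

By induction, the functions $g_v^i$ of the near sites have derivative at most $\|df_v\|+1$ at $y$ when $K$ is large. So each contributing $i$ adds at most $Cs_i/\tau_i=C/K$ to the sum. The last assertion follows from Lemma~\ref{lem:chart}(1).
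\end{proof}

An error of size $1/K$ is too large to preserve the orientation of a thin tetrahedron. Condition \eqref{eq:compatible} gives a much better estimate on sets that are nearly tied.

\begin{lem}\label{lem:secant}
Let $A$ be a set of at least four sites of a chart $U$.
\begin{enumerate}
\item Let $y,y'\in U$ and put $\sigma=\max(\sigma_A(y),\sigma_A(y'))$. There is a vector $u$ with $\|u-(y'-y)\|\le(C/K)\|y'-y\|$ such that
\[
|g_v(y')-g_v(y)-\ip uv|\le C(\sigma/K+\delta)\qquad\text{for all }v\in A.
\]
\item If $y\in U$ and $\sigma_A(y)=0$, there is a linear map $\Xi$ of norm at most $C/K$ such that, at $y$,
\[
dg_v(e)=\ip{e-\Xi e}{v}+O(\delta\|e\|)\qquad\text{for all }v\in A.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the set of $i<j$ with $\tau_i\ge4\sigma$. The scales decrease geometrically, so the perturbations with $i\notin I$ contribute at most $\sum_{i\notin I}2s_i\le C\sigma/K$ to $g_v(y')-g_v(y)$.

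If $i\in I$, then $\sigma_A^i\le\sigma+2s_i\le\tau_i/2$ at both points. In particular $A$ is tied at stage $i$. For each set $A'\supset A$ tied at that stage, \eqref{eq:compatible} gives
\[
h_{\hat A'}(v)=h_{\hat A}(v)+\ip{\zeta_{A'}}v+e_{A'}(v)\qquad(v\in A),
\]
with $\|\zeta_{A'}\|\le Cs_i$. The term $e_{A'}(v)=O(\delta s_i)$ accounts for the change of chart. Put $\xi^i=\sum_{A'\supset A}\rho_{A'}^i\zeta_{A'}$. By Observation~\ref{obs:partition}, at both $y$ and $y'$ we have
\begin{equation}\label{eq:exact}
\eta_v^i=h_{\hat A}(v)+\ip{\xi^i}v+\sum_{A'\supset A}\rho_{A'}^i\,e_{A'}(v)\qquad(v\in A).
\end{equation}
By Lemma~\ref{lem:derivative}, $\xi=\sum_{i\in I}\xi^i$ is $(C/K)$-Lipschitz on $U$. Likewise the last terms of \eqref{eq:exact}, summed over $i\in I$, form a $(C\delta/K)$-Lipschitz function. Now (1) follows from Lemma~\ref{lem:chart}(1), with $u=y'-y-\xi(y')+\xi(y)$.

If $\sigma_A(y)=0$, then \eqref{eq:exact} holds in a neighborhood of $y$ for every $i<j$. Differentiating gives (2), with $\Xi=d\xi(y)$.
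\end{proof}

We will mostly use this along the locus where three sites tie. Let $t$ be a triple of sites near the base point of a chart $U$. Choose a Euclidean unit vector $n$ with $\ip nv=0$ for $v\in t$, and let $z(y)$ be the Euclidean component of $y$ along $n$. For any other site $w$ of the chart, $|\ip nw|$ is comparable to $|\det(t\cup\{w\})|$. The sign of $\ip nw$ tells on which side of the plane through the ideal points of $t$ the point $p(w)$ lies.

\begin{lem}\label{lem:line}
Let $w\notin t$ be a site of $U$, and let $y,y'\in U$ and $\mu\ge0$. Suppose that at both points $|g_v|\le\mu$ for $v\in t$ and $g_v\ge-\mu$ for all sites $v\ne w$. Then
\[
\bigl|g_w(y')-g_w(y)-(z(y')-z(y))\ip nw\bigr|
\le\frac{|g_w(y)|+|g_w(y')|}{100}+C(\mu+\delta).
\]
\end{lem}

\begin{proof}
Put $G=|g_w(y)|+|g_w(y')|$ and $z_0=z(y')-z(y)$. For $v\in t$, Lemma~\ref{lem:derivative} gives $|\ip{y'-y}v|\le2\mu+(C/K)\|y'-y\|$. By Lemma~\ref{lem:chart}(2), and since $K$ is large,
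\[
\|y'-y\|\le2|z_0|+C\mu.
\]
Apply Lemma~\ref{lem:secant}(1) to $t\cup\{w\}$, for which $\sigma\le\mu+G$. Write $u=z_1n+u^\perp$, with $u^\perp$ in the Euclidean orthogonal complement of $n$. Then
\begin{equation}\label{eq:z}
|z_1-z_0|\le(C/K)(|z_0|+\mu).
\end{equation}
The estimates for $v\in t$ give $\|u^\perp\|\le C(\mu+G/K+\delta)$. The estimate for $w$ then gives
\begin{equation}\label{eq:w}
|g_w(y')-g_w(y)-z_1\ip nw|\le C(\mu+G/K+\delta).
\end{equation}
Together, \eqref{eq:z} and \eqref{eq:w} imply $|z_0\ip nw|\le4G+C(\mu+\delta)$. Using \eqref{eq:z} once more, we may replace $z_1$ by $z_0$ in \eqref{eq:w} at the cost of a larger $C$. Finally, take $K\ge100C$.
\end{proof}

\section{The number of ties decreases geometrically}\label{sec:count}

The goal of this section is the following result.

\begin{prop}\label{prop:step}
There is a constant $c>0$, depending only on $D$, such that the following holds when $K$ is large in terms of $D$. If $\delta\le\tau_{j+1}$, then some height system at stage $j$ gives $n_{j+1}\le(1-c)n_j$.
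\end{prop}

Fix $j$, and write $\tau=\tau_j$, $s=\tau/K$, and $\mu=\tau/K^2=\tau_{j+1}$. Assume $\delta\le\mu$. Unless we say otherwise, ties and defects refer to stage $j$.

\subsection{Faces of a tied set}

Call a maximal tied set $S$ \emph{firm} if it has at least five sites and defect at most $\mu$. For each firm set choose, equivariantly, a point $y_S$ with $\sigma_S(y_S)\le\mu$. Maximality gives a gap:
\begin{equation}\label{eq:gap}
|g_v(y_S)|\le\mu\ \text{ for }v\in S,\qquad g_w(y_S)>\tau\ \text{ for }w\notin S.
\end{equation}
The next lemma says that firm sets meet as convex polyhedra do.

\begin{lem}\label{lem:faces}
Suppose $K$ is large.
\begin{enumerate}
\item If $S\ne S'$ are firm and $F=S\cap S'$ has at least three sites, there is a linear functional $d$ with $|d|\le C\mu$ on $F$ and $d\ge\tau/2$ on $S-F$. Here sites are regarded as vectors in the chart at $y_S$.
\item No triple of sites lies in three firm sets.
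\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose a triple $t\subset F$ and put $d(w)=(z(y_{S'})-z(y_S))\ip nw$. This vanishes on $t$. For the other sites of $S$, the bounds follow from Lemma~\ref{lem:line} and \eqref{eq:gap}.

For (2), suppose $t\subset S_1\cap S_2\cap S_3$. The three points $y_i=y_{S_i}$ lie in one chart. Put $z_i=z(y_i)$, and number the sets so that $z_2$ lies between $z_1$ and $z_3$ and $|z_1-z_2|\le|z_3-z_2|$. Choose $w\in S_2-S_1$. Lemma~\ref{lem:line}, applied to $y_2$ and $y_1$, gives $(z_1-z_2)\ip nw\ge\tau/2$. Hence $(z_3-z_2)\ip nw\le-\tau/2$. Applying the lemma to $y_2$ and $y_3$ gives
\[
g_w(y_3)\le-\tau/2+|g_w(y_3)|/100+C\mu.
\]
Since $g_w(y_3)\ge-\mu$, this is impossible for large $K$.
\end{proof}

We can now apply Euler's formula to approximate faces.

\begin{lem}\label{lem:euler}
For each $r>0$ there is a $\kappa>0$ with the following property. Let $P$ be an $r$-separated set of at least five points on the unit sphere in $\R^3$. Let $F_1,\dots,F_m$ be proper subsets of $P$, each with at least four points, any two of which share at most two points. Suppose that for each $i$ there is an affine function $d_i$, positive on $P-F_i$, with
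\[
\max_{F_i}|d_i|\le\kappa\min_{P-F_i}d_i.
\]
Then $\sum_i(|F_i|-3)\le2|P|-9$.
\end{lem}

\begin{proof}
We may assume $m\ge1$. Fix $F=F_i$ and scale $d=d_i$ to have unit gradient. We regard $d$ as height above the plane $\Pi=\{d=0\}$. For small $\kappa$ we have $|d|\le3\kappa$ on $F$.

Distinct points $p,q\in P$ satisfy $p\cdot(p-q)\ge r^2/2$. So for small $\kappa$, the points of $F$ project to the distinct vertices of a convex polygon in $\Pi$. Any three of them project to a triangle whose area is bounded below in terms of $r$. The plane through three points of $F$ is therefore the graph of an affine function on $\Pi$ whose absolute value, over the projection of the unit ball, is at most $C(r)\max_F|d|$. Consequently, for small $\kappa$, all of $P-F$ lies strictly above any such plane.

In particular $\conv P$ is three-dimensional. The facets of $\conv P$ that have three or more vertices in $F$ are exactly the facets of the lower hull of $F$. They form a disk whose vertices are the points of $F$, all on its boundary. The disks for different $i$ have no facet in common.

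Merge the facets of each disk into a single face. We obtain a cell structure on the sphere with $|P|$ vertices, $e$ edges, and $f$ faces, in which two faces share at most two vertices. No vertex has degree two, since the two faces at such a vertex would share three vertices. Thus $2e\ge3|P|$, and
\[
f=2-|P|+e\ge2+|P|/2>4.
\]
Summing the number of sides minus three over all faces, we get
\[
\sum_i(|F_i|-3)\le2e-3f=2|P|-4-f\le2|P|-9.\qedhere
\]
\end{proof}

Call a firm set $S$ \emph{good} if every maximal tied set that shares at least four sites with $S$ is firm. In the chart at $y_S$ the sites of $S$ have the form $c_v(1,p_v)$, and a linear functional divided by $c_v$ is an affine function of $p_v$. So Lemma~\ref{lem:faces} supplies the hypotheses of Lemma~\ref{lem:euler}, with ratio at most $C/K^2$. For large $K$, every good set therefore satisfies
\begin{equation}\label{eq:count}
\sum_{S'}\bigl(|S\cap S'|-3\bigr)\le2|S|-9,
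\end{equation}
where $S'$ runs over the other maximal tied sets with $|S\cap S'|\ge4$.

\subsection{Choosing the heights}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For any height system, a set tied at stage $j+1$ has defect at most $\mu+s\le\tau$ at stage $j$. Thus no new ties appear, and it suffices to destroy a definite proportion of the old ones. Let $c_1>0$ be a small constant, to be chosen in terms of $D$.

If at least $c_1n_j$ of the orbits counted by $n_j$ have defect greater than $\mu$, take all heights to be zero. Those orbits are not tied at stage $j+1$, and we are done. Assume from now on that there are fewer such orbits.

Let $m$ be the number of orbits of maximal tied sets with at least five sites, and let $b$ be the number of these orbits that are not good. We have $n_j\le2^Bm$, so at most $c_12^Bm$ of them are not firm. Each maximal tied set shares four sites with at most $C$ others. Hence $b\le Cc_1m$.

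Put $h_S=0$ unless $S$ is good. For a good set $S$, let $H_S\subset\R^S$ be the orthogonal complement of the functions $v\mapsto\ip uv$, $u\in\R^4$, where we use the chart at $y_S$. Then $\dim H_S\ge|S|-4$.

Let $W$ be the space of equivariant choices of $h_S\in H_S$ that satisfy the linear equations \eqref{eq:compatible}. We count these equations modulo $\Gamma$. A pair of good sets contributes to the sum \eqref{eq:count} for each of its two members. The pairs with exactly one good member contribute at most $Cb$ equations in all. Summing over orbits of good sets, we obtain
\[
\dim W\ge\sum_S\Bigl(|S|-4-\frac{2|S|-9}2\Bigr)-Cb
=\frac{m-b}2-Cb\ge\frac m4,
\]
provided $c_1$ is small.

Regard $W$ as a subspace of $\bigoplus_S\R^S$, with one summand for each orbit of good sets. Choose an extreme point of its intersection with the cube $\{|h_S(v)|\le s\}$. This point is a height system, and at least $\dim W$ of its coordinates equal $\pm s$. So at least $m/(4B)$ orbits of good sets have $\max_S|h_S|=s$.

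We claim that such a set $S$ is not tied at stage $j+1$. Suppose instead that $\sigma_S^{j+1}(y')\le\mu$. Then $\sigma_S^j(y')\le2s\le\tau/2$, so Observation~\ref{obs:partition} gives
\[
h_S(v)=g_v^j(y')-g_v^{j+1}(y')=g_v^j(y')+O(\mu)\qquad(v\in S).
\]
Apply Lemma~\ref{lem:secant}(1) to $S$, $y_S$, and $y'$. Since $\sigma\le2s$ and $s/K=\mu$, there is a vector $u$ with $g_v^j(y')=\ip uv+O(\mu)$ for $v\in S$. But $h_S$ is orthogonal to $\ip u{\cdot}$, so
\[
s^2\le\sum_{v\in S}h_S(v)^2\le C\mu s=Cs^2/K.
\]
This is false for large $K$, which proves the claim. Therefore $n_{j+1}\le n_j-m/(4B)$, and we may take $c=\min\bigl(c_1,2^{-B}/(4B)\bigr)$.
\end{proof}

\section{The dual triangulation is geometric}\label{sec:dual}

We now fix $K$, large enough for the preceding sections and for the two estimates in Section~\ref{sec:vertices}. Let $J$ be the least nonnegative integer with $CV(1-c)^J<1$, where $CV$ is our bound for $n_0$. Then $J=O(\log(2+V))$. By taking the constant in Theorem~\ref{thm:spun} large, we may assume
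\[
\delta\le\tau_{J+2}.
\]
Proposition~\ref{prop:step} provides height systems with
\begin{equation}\label{eq:decay}
n_j\le CV(1-c)^j\quad(j\le J),\qquad n_J=0.
\end{equation}
From now on $g_v=g_v^J$. Let
\[
X=\{y\in\mathcal C:\min_vg_v(y)=0\}.
\]
By homogeneity of $f_v$ and Lemma~\ref{lem:derivative}, each $g_v$ increases along rays from the origin near its zero set. It follows that $\pi\colon X\to\Hy$ is a homeomorphism.

\subsection{Vertices and arcs}\label{sec:vertices}

Since $n_J=0$, at most four of the functions vanish at any point of $X$. A point at which four vanish is a \emph{vertex}. We write $Q(y)$ for the four sites at a vertex $y$, and $\Delta(y)$ for the convex hull of their ideal points.

For a triple $t$, consider the crowded points at which $g_v=0$ for all $v\in t$. They lie in a single chart. By Lemmas~\ref{lem:chart}(2) and~\ref{lem:derivative} they lie on smooth curves, and along these curves $|dz|$ is at least half of the Euclidean arc length.

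\begin{lem}\label{lem:flat}
Let $y_0$ be a vertex and let $j\le J$. If $|\det Q(y_0)|\le\tau_{j+1}$, then $Q(y_0)$ is contained in a set of five sites that is tied at stage $j$. In particular, $|\det Q(y_0)|>\tau_{J+1}$.
\end{lem}

\begin{proof}
Write $Q(y_0)=t\cup\{w\}$. Follow the curve of $t$ away from $y_0$ until either $|g_w|$ reaches $s_j$ or the function of a fifth site vanishes. Until then we remain among the crowded points of a bounded chart. Since $z$ changes at a definite rate, one of the two events occurs.

Along the way, Lemma~\ref{lem:line} applies with $\mu=0$ and gives
\[
|g_w|\le C\bigl(|\det Q(y_0)|+\delta\bigr)\le C\tau_{j+1}=Cs_j/K<s_j.
\]
So the second event occurs. The resulting five sites have defect at most $s_j$ at stage $J$. By \eqref{eq:drift}, they have defect at most $3s_j\le\tau_j$ at stage $j$. The last assertion follows from $n_J=0$.
\end{proof}

Thus every $\Delta(y)$ has positive volume, and $|\det Q(y)|>K^2\delta$. By Lemma~\ref{lem:secant}(2), the errors of size $O(\delta)$ are then too small to affect the following two signs.
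\begin{enumerate}
\item[(a)] At a vertex $y$, the functions $g_v$ with $v\in Q(y)$ are local coordinates on $\mathcal C$. Their Jacobian has the same sign as the Jacobian of the linear functions $\ip{\cdot}{v}$.
\item[(b)] If $Q(y)=t\cup\{w\}$, then the derivative of $g_w$ along the curve of $t$, in the direction of increasing $z$, has the sign of $\ip nw$.
\end{enumerate}

By (a), $X$ is the boundary of an orthant near a vertex. For each triple $t\subset Q(y)$, exactly one arc of $X$ on which the functions of $t$ vanish leaves $y$. This arc lies in a chart and $z$ is monotone along it, so it ends at a second vertex $y'$. Write $Q(y)=t\cup\{w\}$ and $Q(y')=t\cup\{w'\}$. Along the arc, $g_w$ rises from zero at one end and $g_{w'}$ falls to zero at the other. By (b), $\Delta(y)$ and $\Delta(y')$ lie on opposite sides of their common face.

Glue the tetrahedra $\Delta(y)$ along these pairs of faces, with their ideal vertices removed, to form a complex $Y$. The vertices of $X$ are isolated and their set is closed. By Lemma~\ref{lem:sites}, they fall into finitely many orbits, and only finitely many of them involve a given pair of sites. So each edge of $Y$ has finite degree, and the tetrahedra wind around it consistently. The natural equivariant map
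\[
\Phi\colon Y\to\Hy
\]
is therefore a local isometry away from the edges and at worst a branched covering along them. In particular, it is open.

\subsection{The tetrahedra cover space once}

Let $\tilde L$ be the preimage of $L$. Choose $\tau_*\in(0,\tau_0)$ and, for $y\in X$, put
\[
A(y)=\{v:g_v(y)<\tau_*\}.
\]
The crowded points of $X$ form a compact set modulo $\Gamma$. So if $\tau_*$ is small, the set $\{y\in X:|A(y)|\ge4\}$ is a disjoint union of pieces, one for each vertex $y_0$. In the coordinates of (a), the piece at $y_0$ is
\[
W(y_0)=\Bigl\{\min_{v\in Q(y_0)}g_v=0,\ \max_{v\in Q(y_0)}g_v<\tau_*\Bigr\},
\]
and on it $A(y)=Q(y_0)$. No estimate will depend on $\tau_*$.

Let $H(y)$ be the convex hull of $\pi(y)$ and the ideal points of $A(y)$. At a vertex, $\Delta(y)\subset H(y)$.

\begin{lem}\label{lem:location}
\begin{enumerate}
\item For a compact set $E\subset\Hy-\tilde L$, the points $y\in X$ for which $H(y)$ meets $E$ form a bounded set.
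\item If $\Delta(y)$ meets the unit neighborhood of the axis of a tube $v$, then $v\in Q(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $x=\pi(y)$. As in Lemma~\ref{lem:sites}, $x$ is within distance $D+2$ of each site of $A(y)$, and the ideal points of these sites are $r$-separated as seen from $x$. In the Klein model centered at $x$, a point of $H(y)$ of Euclidean norm $1-\lambda$ is consequently within $C\lambda$ of one of these ideal points. In hyperbolic terms, a point of $H(y)$ at distance $T$ from $x$ is within $Ce^{-T}$ of the ray from $x$ to some $p(v)$ with $v\in A(y)$.

As $T\to\infty$, such a point lies arbitrarily deep in a horoball or arbitrarily close to $\tilde L$. This proves (1).

By Observation~\ref{obs:ray}, $\Delta(y)$ is contained in the union of its own four sites and a ball of radius $C$ about $x$. The point $x$ is at distance at least $R-2$ from every axis, and the sites are disjoint. Since $R$ is large, (2) follows.
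\end{proof}

Call a point of $\Hy-\tilde L$ \emph{generic} if it lies on no plane spanned by three of the points $p(v)$. Generic points are dense.

\begin{lem}\label{lem:degree}
Each generic point lies in $\Delta(y)$ for exactly one vertex $y$.
\end{lem}

\begin{proof}
Let $a_v(x)$ be the null vector in the direction of $p(v)$ with $\ip x{a_v(x)}=1$. Define a continuous map from $X$ to the closed Klein ball by
\[
\Psi(y)=\Bigl[\sum_{v\in A(y)}(\tau_*-g_v(y))\,a_v(\pi(y))\Bigr],
\]
where the brackets denote projective class. Let $q$ be generic. The straight-line homotopy from $\pi$ to $\Psi$ keeps the image of $y$ inside $H(y)$. By Lemma~\ref{lem:location}(1), the preimage of $q$ under this homotopy is compact. Hence $\Psi$ has the same degree over $q$ as the homeomorphism $\pi$, namely $\pm1$.

Since $q$ is generic, $\Psi^{-1}(q)$ is contained in the union of the pieces $W(y_0)$. The coefficients $\tau_*-g_v$ identify $W(y_0)$ projectively with the open standard simplex. On $W(y_0)$, the vectors $a_v(\pi(y))$ are multiples of the chart vectors by factors bounded above and below. So $\Psi$ is properly homotopic there, as a map to the interior of $\Delta(y_0)$, to the homeomorphism obtained by using the chart vectors.

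Orient $X$ as the boundary of $\{\min_vg_v\ge0\}$. Up to a universal sign, the degree of this homeomorphism is the sign of the Jacobian in (a) times the sign of $\det Q(y_0)$. By (a), this product is the same at every vertex. Thus all tetrahedra containing $q$ contribute to the degree with the same sign, and there is exactly one of them.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cusped} and~\ref{thm:spun}]
The map $\Phi$ is open, and generic points have exactly one preimage. Hence $\Phi$ is injective, and in particular it is not branched along any edge. By Lemma~\ref{lem:location}(1), the tetrahedra are locally finite in $\Hy-\tilde L$. They contain a dense subset of it, so they cover it.

We check that they miss $\tilde L$. Let $v$ be a tube. Generic points close to its axis are covered, so by Lemma~\ref{lem:location}(2) some tetrahedron has $p(v)$ as a vertex. This tetrahedron contains a ray asymptotic to the axis. Its translates under the stabilizer of $v$ therefore accumulate at every point of the axis. On the other hand, each point of $\Phi(Y)$ has a neighborhood that meets only finitely many tetrahedra. Thus $\Phi(Y)=\Hy-\tilde L$.

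It follows that $Y/\Gamma$ is an ideal triangulation of $M-L$ by positive tetrahedra that induces the metric of $M$. Its lifted vertices are among the points $p(v)$. It is a geometric triangulation when $L=\emptyset$, and a positive spun triangulation otherwise.

By Lemma~\ref{lem:degree}, distinct vertices have distinct sets $Q(y)$. So Lemma~\ref{lem:sites}(4) bounds the number of tetrahedra by $CV$.

Finally, suppose $\Delta(y)$ has a dihedral angle less than $\theta$. Then $|\det Q(y)|\le C\theta$ by Lemma~\ref{lem:chart}(3). We may assume $C\theta\le\tau_1$, since for larger $\theta$ assertion (2) follows from assertion (1). Let $j$ be the largest integer with $C\theta\le\tau_{j+1}$. If $j\ge J$, Lemma~\ref{lem:flat} shows that there is no such tetrahedron. Otherwise that lemma and \eqref{eq:decay} bound the number of such tetrahedra in $M$ by
\[
5n_j\le5CV(1-c)^j.
\]
With $\alpha=-\log(1-c)/(2\log K)$, this is at most $C'\theta^\alpha V$, where $C'$ depends only on $D$.
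\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Let a component of $L$ have length $\ell$ and rotation angle $\phi$. By Dirichlet's approximation theorem, there is an integer $k$ with $1\le k\le\ell^{-1/2}$ such that $k\phi$ is within $2\pi\sqrt\ell$ of $2\pi\mathbb Z$. The $k$th power of the corresponding isometry moves a point at distance $\rho$ from its axis by at most a universal multiple of $\sqrt\ell\cosh\rho$. Hence the $\epsilon$-Margulis tube has radius at least $\frac12\log(1/\ell)$ minus a constant depending on $\epsilon$. These tubes are disjoint and embedded. If the exponent $C$ is large, they form a collar system to which Theorem~\ref{thm:spun} applies.
\end{proof}

\section{Extending the construction}\label{sec:extending}

The volume enters the proof only through the initial number of ties. It would be interesting to know whether the smallest angle in Theorem~\ref{thm:cusped}, and the radius in Theorem~\ref{thm:spun}, can be bounded in terms of $D$ alone. Our dimension count is global, and it does not allow us to choose which ties are destroyed at a given stage. Some hypothesis on $L$ is certainly necessary, since the shortest geodesics of Vol3 carry no positive spun triangulation \cite{FPS}.

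The depth is used to bound the number of near sites and to separate their ideal points. Without it, a tied set can have many sites, clustered at many scales, and Lemma~\ref{lem:euler} would need a replacement. A version of Theorem~\ref{thm:spun} with no hypothesis on depth or volume would show that every closed hyperbolic 3-manifold with a sufficiently short geodesic has a positive spun triangulation. We do not know whether this is true.

\begin{thebibliography}{99}

\bibitem{BF} J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{Breslin} W.~Breslin, \emph{Thick triangulations of hyperbolic $n$-manifolds}, Pacific J. Math. \textbf{241} (2009), 215--225.

\bibitem{Sliver} S.-W.~Cheng, T.~K.~Dey, H.~Edelsbrunner, M.~A.~Facello, and S.-H.~Teng, \emph{Sliver exudation}, J. ACM \textbf{47} (2000), 883--904.

\bibitem{EP} D.~B.~A.~Epstein and R.~C.~Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. \textbf{27} (1988), 67--80.

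\bibitem{FHH} D.~Futer, E.~Hamilton, and N.~R.~Hoffman, \emph{Infinitely many virtual geometric triangulations}, arXiv:2102.12524.

\bibitem{FPS} D.~Futer, J.~S.~Purcell, and S.~Schleimer, \emph{Hyperbolic manifolds without positive spun triangulations}, arXiv:2607.08473.

\bibitem{Ge} H.~Ge, \emph{Geometric ideal triangulations of hyperbolic 3-manifolds}, arXiv:2609.27635.

\bibitem{GF} F.~Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D.~Futer, Geom. Topol. \textbf{10} (2006), 1239--1284.

\bibitem{GS} F.~Gu\'eritaud and S.~Schleimer, \emph{Canonical triangulations of Dehn fillings}, Geom. Topol. \textbf{14} (2010), 193--242.

\bibitem{HP} S.~L.~Ham and J.~S.~Purcell, \emph{Geometric triangulations and highly twisted links}, arXiv:2005.11899.

\bibitem{HIKMOT} N.~Hoffman, K.~Ichihara, M.~Kashiwagi, H.~Masai, S.~Oishi, and A.~Takayasu, \emph{Verified computations for hyperbolic 3-manifolds}, Exp. Math. \textbf{25} (2016), 66--78.

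\bibitem{LST} F.~Luo, S.~Schleimer, and S.~Tillmann, \emph{Geodesic ideal triangulations exist virtually}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2625--2630.

\bibitem{NZ} W.~D.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Nim} B.~Nimershiem, \emph{Geometric triangulations of a family of hyperbolic 3-braids}, arXiv:2108.09349.

\bibitem{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
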